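\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathsf{p}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\<{\langle}\def\>{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The failure of the Strauss conjecture on negatively curved manifolds}
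\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that negative curvature can destroy small data global existence for $(\pa_t^2-\Delta_g)u=|u|^p$. For every $n\ge2$ and every energy-subcritical $p$, we construct a complete, simply connected, negatively curved manifold of bounded geometry on which arbitrarily small multiples of fixed $C_0^\infty$ data lead to blow-up. For surfaces this covers every $p>1$. We also find the sharp threshold for radial solutions on rotationally symmetric Cartan--Hadamard manifolds whose curvature is at most $-\alpha(\alpha-1)/r^2$ near infinity. It is the Sobolev exponent $1+4/(\alpha(n-1)-1)$. The blow-up comes from a resonant transfer of energy to low frequencies, which we arrange by inverse spectral theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Negative curvature spreads geodesics apart, and so it is expected to improve the small data theory of nonlinear waves. The purpose of this paper is to show that the opposite can happen when the curvature is not bounded away from zero, and to determine for which powers it does.

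Let $(M,g)$ be a complete Riemannian manifold of dimension $n\ge2$. We consider real solutions of
\begin{equation}\label{nlw}
(\pa_t^2-\Delta_g)u=F(u):=|u|^p,\qquad u(0)=\ep u_0,\quad \pa_tu(0)=\ep u_1,
\end{equation}
with $u_0,u_1\in C_0^\infty(M)$. Small data global existence means that for each $(u_0,u_1)$ the solution is global once $\ep$ is small enough. We always take
$$1<p<p_{\rm en}:=1+\frac4{n-2},$$
with $p_{\rm en}=\infty$ if $n=2$. In this range the local Strichartz estimates \cite{Kap} give the usual local theory in the energy space. The solution propagates at unit speed, conserves energy, and continues as long as $\|\nabla_{t,x}u\|_{L^2}$ stays bounded.

On $\R^n$ the dividing power is the positive root $p_S(n)$ of $(n-1)p^2-(n+1)p-2=0$. This was found by John \cite{John} for $n=3$ and conjectured in general by Strauss \cite{Str}. In high dimensions, blow-up below $p_S$ is due to Sideris \cite{Sid}, and global existence for $p_S<p\le p_{\rm conf}=1+4/(n-1)$ to Georgiev--Lindblad--Sogge \cite{GLS} and Tataru \cite{Tat}. See Sogge--Wang \cite{SW} for asymptotically Euclidean metrics, and Monticelli--Punzo--Squassina \cite{MPS} for nonexistence under upper bounds on the volume growth.

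On hyperbolic space the dividing power drops to $1$; see Metcalfe--Taylor \cite{MT}, Anker--Pierfelice \cite{AP} and, for the shifted equation, Anker--Pierfelice--Vallarino \cite{APV}. There are similar results on noncompact symmetric spaces \cite{AZ} and on nontrapping asymptotically hyperbolic manifolds \cite{SSWZ,DW}. Our starting point is the work of Sire, Sogge and Wang \cite{SSW}. They proved global existence for $1<p<1+2/(n-2)$ on every complete simply connected manifold whose curvature is pinched between two negative constants, and they raised the question of the role of curvature.

These results suggest that the existence part of the Strauss conjecture should hold on all reasonable Cartan--Hadamard manifolds, with flat space as the worst case. Our first theorem shows that no energy-subcritical power has this property. We use metrics on $\R^n$ of the form
\begin{equation}\label{metric}
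g=dr^2+f(r)^2g_{\mathbb S^{n-1}}.
\end{equation}
Bounded geometry means that the curvature tensor and all its covariant derivatives are bounded. The injectivity radius will be infinite.

\begin{thm}\label{thm1}
Let $n\ge2$ and $1<p<p_{\rm en}$, and let $(u_0,u_1)\ne(0,0)$ be radial functions in $C_0^\infty(\R^n)$. There are a smooth complete metric \eqref{metric} of bounded geometry, with sectional curvature $-2\le{\rm Sec}<0$, and a sequence $\ep_j\to0$, such that the solution of \eqref{nlw} with $\ep=\ep_j$ blows up in finite time for every $j$.
\end{thm}

The metric is independent of time, and it has no trapped geodesics and no conjugate points. Nevertheless the blow-up range includes $p_S<p\le p_{\rm conf}$ and all larger subcritical powers.

One can also ask how much negative curvature is needed to restore global existence. For $\alpha\ge1$ let
$$p_\alpha=1+\frac4{\alpha(n-1)-1}.$$
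This decreases from $p_1=p_{\rm en}$ to $1$ as $\alpha\to\infty$. Theorem~\ref{thm1} is contained in the case $\alpha=1$ of the following result.

\begin{thm}\label{thm2}
Let $n\ge2$, $\alpha\ge1$ and $1<p<p_\alpha$. Then the metric in Theorem~\ref{thm1} can be chosen so that
\begin{equation}\label{curv}
{\rm Sec}\le-\alpha(\alpha-1)r^{-2}\quad\text{outside a compact set.}
\end{equation}
A single metric can be chosen for any countable family of such powers and data, the sequence $\ep_j$ depending on the member of the family.
\end{thm}

For instance, there is a negatively curved surface on which small data global existence fails for every rational $p>1$. The number $p_\alpha$ cannot be increased:

\begin{thm}\label{thm3}
Let \eqref{metric} be a smooth metric with ${\rm Sec}\le0$ satisfying \eqref{curv}, where $\alpha>1$. If $p_\alpha\le p<p_{\rm en}$, then for radial data and small $\ep$ the solution of \eqref{nlw} is global.
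\end{thm}

Theorem~\ref{thm3} is just the energy argument of \cite{SSW} combined with a Sobolev inequality of Muratori and Roncoroni \cite{MR}. The content of Theorem~\ref{thm2} is that, in this class, dispersion adds nothing to that argument.

Let us describe the mechanism. For subcritical $p$, the energy needed for blow-up at a length scale $\ell$ tends to zero as $\ell\to\infty$. So it is enough to move a sizable part of the energy of the data to wavelength $\ell$, and then to focus it. We put small ripples into $f$, far from the origin, which return the outgoing wave as many weak trains of echoes. In each train the nonlinearity slowly feeds a low frequency wave, at the cost of a redshift of the original one. The trains have different periods, and so hardly interact, until they all reach the origin at one prescribed time. The fraction of the energy delivered is at least a constant times $1/\log\ell$.

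Several ingredients have a history. Oscillating warping functions were used to produce embedded eigenvalues by Donnelly \cite{Don} and Jitomirskaya--Liu \cite{JL}, among others. We obtain ours from the Gelfand--Levitan equation \cite{GL}. Reduction to a resonant system is the standard way to construct energy transfer; see \cite{CKSTT}, and \cite{KM} for waves on a curved background. In those works the energy moves to high frequencies. Our transfer is modeled on optical rectification in nonlinear optics. We integrate in time before space in our norms, as in \cite{BG}, and the final contradiction uses the test function method \cite{MP}.

\subsubsection*{Outline}
Theorem~\ref{thm3} is proved in \S\ref{s:global}. In \S\ref{s:metric} we reduce Theorem~\ref{thm2} to a single step and introduce the scale $\ell$. Estimates uniform in $\ell$ are obtained in \S\ref{s:lin}, and metrics with prescribed echoes in \S\ref{s:echo}. The resonant system is analyzed in \S\ref{s:res} and is realized by echoes in \S\ref{s:av}. We prove blow-up in \S\ref{s:blow}.

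\section{Global existence for radial data}\label{s:global}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By \cite[Theorem 2.2]{MR}, on a Cartan--Hadamard manifold satisfying \eqref{curv}, compactly supported radial functions obey $\|u\|_{L^{p+1}}\le C\|\nabla u\|_{L^2}$ for all finite $p\in[p_\alpha,p_{\rm en}]$. With $E(t)=\|\nabla_{t,x}u(t)\|_{L^2}^2$, conservation of energy gives
$$E(t)\le C\ep^2+CE(t)^{(p+1)/2}.$$
If $\ep$ is small, continuity yields $E(t)\le2C\ep^2$ throughout the lifespan. Hence the solution is global.
\end{proof}

\section{The metrics}\label{s:metric}

Write $\kappa_f=f''/f$. We call a smooth $f$ \emph{admissible} if $f=\sinh r$ on $[0,\alpha]$, $\kappa_f$ is constant for large $r$, and
\begin{equation}\label{adm}
\alpha(\alpha-1)r^{-2}<\kappa_f(r)<2,\qquad r\ge\alpha.
\end{equation}

\begin{prp}\label{step}
Let $f$ be admissible, with $\kappa_f$ constant on $[r_1,\infty)$. Let $1<p<p_\alpha$, let $(u_0,u_1)$ be as in Theorem~\ref{thm1}, and let $j\ge1$. There is an admissible $\tilde f$ with $\tilde f=f$ on $[0,r_1]$ and
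\begin{equation}\label{der}
|\kappa_{\tilde f}^{(i)}(r)|\le1,\qquad r\ge r_1,\quad 1\le i\le j,
\end{equation}
for which the solution of \eqref{nlw} blows up in finite time for some $\ep\in(0,1/j)$.
\end{prp}

\begin{proof}[Proof of Theorem~\ref{thm2}]
List the members of the family so that each occurs infinitely often. Start with $f=\sinh r$ and apply the proposition for $j=1,2,\dots$. At each step increase $r_1$ by at least $1$, and take it so large that the solutions already made to blow up are supported in $r<r_1$ throughout their lifespans. These solutions are unaffected by later steps. The limiting $f$ satisfies \eqref{adm}, and each derivative of $\kappa_f$ is bounded.

The sectional curvatures at radius $r$ lie between $-\kappa_f(r)$ and
$$\frac{1-f'^2}{f^2}=-\frac1{f^2}\int_0^r\kappa_f\,(f^2)'\,ds .$$
This gives the curvature bounds. Since $f'/f$ and $1/f$ are bounded for $r\ge1$, the geometry is bounded.
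\end{proof}

The rest of the paper proves Proposition~\ref{step}. Fix $\beta>\alpha$ with $p<p_\beta$, and set $N=1+\beta(n-1)$. Thus
\begin{equation}\label{sub}
N>2,\qquad (N-2)(p-1)<4.
\end{equation}
Interpolate $\kappa_f$ to $\beta(\beta-1)r^{-2}$ over a distant dyadic interval. Beyond it, the new profile is a combination of $r^\beta$ and $r^{1-\beta}$, the first with a positive coefficient. Cut off the second term over a much more distant dyadic interval. We obtain $f_0$, equal to $f$ on $[0,r_1]$ and to $C_0r^\beta$ for large $r$, which satisfies \eqref{adm}, and \eqref{der} with $1/2$ in place of $1$.

\subsection{The model at large scales}
Given a density $J(r)$, put $H=J'/J$ and $\Delta=\pa_r^2+H\pa_r$. Let $\phi_\om$ solve $-\Delta\phi=\om^2\phi$ with $\phi(0)=1$, $\phi'(0)=0$. For real $\om$ and $H\ge0$, the quantity $\om^2\phi^2+\phi'^2$ is nonincreasing along any real solution of this equation. Define
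$$\rho_\nu=|\phi_\nu|^{p-2}\phi_\nu,\qquad P(\theta)=|\cos\theta|^{p-2}\cos\theta,\qquad
h_\nu(\theta)=\int_\R\rho_\nu(|r|)P(\theta+\nu r)\,dr .$$

Let $R_0$ be large and $R=nR_0$. Choose a smooth $H_*\ge2$ with
$$H_*=\frac{N-1}r+r\ \text{ on }(0,R_0],\qquad H_*'\ge-\frac2{n-1}\ \text{ on }[R_0,\infty),\qquad H_*=2\ \text{ on }[R,\infty).$$
Let $J_*$ be the corresponding density, equal to $r^{N-1}e^{r^2/2}$ near $0$, and let $f_*=J_*^{1/(n-1)}$. Then $\kappa_{f_*}\ge\beta(\beta-1)r^{-2}$ everywhere. This is a direct computation for $r\le R_0$, and $\kappa_{f_*}\ge2(n-1)^{-2}$ for $r\ge R_0$. We write $\phi^*_\om$ for the solutions belonging to $J_*$.

\begin{lem}\label{l:h}
If $R_0$ is large, there are $c>0$ and a compact interval $I\subset(1,\infty)$, $0<|I|\le1$, such that for the density $J_*$,
\begin{equation}\label{hpos}
\tfrac{p-1}2h_\nu(\theta)\cos\theta-h_\nu'(\theta)\sin\theta\ge c,\qquad\nu\in I,\ \theta\in\R .
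\end{equation}
\end{lem}

\begin{proof}
Let $\nu=\sqrt N$. Then $\phi^*_\nu=e^{-r^2/2}$ on $[0,R_0]$. It is $O(R_0e^{-R_0^2/2})$ on $[R_0,R]$, and it obeys this bound times $e^{R-r}$ afterwards. As $R_0\to\infty$, therefore, $\rho_\nu\to e^{-(p-1)r^2/2}$ in the norm $\sum_j\sup_{[j,j+1]}|\cdot|$. Since $P'\in L^1_{\rm loc}$, the function $h_\nu$ converges in $C^1$ to the convolution $h$ of $P$ with a Gaussian.

Now $P'$ is odd, $2\pi$-periodic and nonpositive on $(0,\pi)$. Positivity of the Dirichlet heat kernel gives $h'<0$ on $(0,\pi)$. As $h$ is even and $h(\pi/2)=0$, it has the sign of $\cos\theta$. So $h$ satisfies \eqref{hpos}. Fix $R_0$ large, and use continuity in $\nu$.
\end{proof}

\subsection{Rescaling}
Let $\chi_0$ be a fixed cutoff which equals $1$ for large $r$. We take it to vanish on an interval $[0,r_2]$ containing $[0,r_1]$, the support of the data, and the set where $f_0\ne C_0r^\beta$. For large $\ell$ put
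$$f_\ell(r)=f_0(r)\Big(\frac{f_*(r/\ell)}{(r/\ell)^\beta}\Big)^{\chi_0(r)},\qquad
\ep=\ell^{\frac N2-1-\frac2{p-1}}\log\ell .$$
Then $f_\ell\to f_0$ smoothly on compact sets, and $f_\ell=C_0\ell^\beta f_*(r/\ell)$ where $\chi_0=1$. So $f_\ell$ is admissible, and satisfies \eqref{der} with $3/4$ in place of $1$. By \eqref{sub}, $\ep\to0$.

From now on we replace $u$ by $\ell^{2/(p-1)}u(\ell t,\ell r)$. The problem becomes
\begin{equation}\label{resc}
(\pa_t^2-\Delta)u=F(u),\qquad (u,u_t)|_{t=0}=\ell^{\frac N2-1}\log\ell\cdot\big(u_0(\ell r),\,\ell u_1(\ell r)\big),
\end{equation}
with density $J(r)=(f_\ell(\ell r)/C_0\ell^\beta)^{n-1}$. Note that $J=J_*$ for $r\ge C/\ell$. The substitution $u\mapsto J^{1/2}u$ turns $-\Delta$ into $-\pa_r^2+V$, where $V=H'/2+H^2/4$. Since $f_\ell$ is convex, $J(r)/r$ is nondecreasing. Moreover,
\begin{equation}\label{unif}
J\gtrsim r^{N-1}\ \ (r\le1),\qquad 2\le H\les1+r^{-1},\qquad |V-1|\les r^{-2}1_{r\le R}.
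\end{equation}
Implicit constants are independent of $\ell$ unless we say otherwise. At $r=C/\ell$, the Cauchy data of $\phi_\nu$ and $\phi^*_\nu$ differ by $O(1/\ell)$. Hence
\begin{equation}\label{conv}
|\phi_\nu-\phi^*_\nu|\les\ell^{-1}e^{-r},\qquad\nu\in I .
\end{equation}
In particular \eqref{hpos} also holds for $J$, with a smaller $c$, when $\ell$ is large. We set
$$\eta=\ell^{-1}\log\ell .$$

\section{Estimates for radial waves}\label{s:lin}

Let $\la=\sqrt{\om^2-1}$, taking the branch with $\Im\la>0$ for $\Im\om>0$ and its boundary values. Let $\psi_\om$ be the solution of $-\Delta\psi=\om^2\psi$ equal to $J^{-1/2}e^{i\la r}$ for $r\ge R$. Put
$$W=J(\phi'\psi-\phi\psi'),\qquad\cG_\om(r,s)=\frac{\phi_\om(r_<)\psi_\om(r_>)}{W},\qquad r_\om=\frac1{2+|\om|},$$
where $r_<=\min(r,s)$ and $r_>=r\vee s=\max(r,s)$. Then $\cG_\om$ is the kernel of $(-\Delta-(\om+i0)^2)^{-1}$. Kernels are taken with respect to $J\,dr$, and $\iint$ denotes integration against $J\,dr\,dt$.

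The next lemma shows that $W\ne0$ for real $\om$. Consequently a function $y(D)$ of $D=\sqrt{-\Delta}$ has kernel $\int_1^\infty y(\om)e_\om(r)e_\om(s)\,d\om$, where
$$e_\om=(2\om\la/\pi)^{1/2}|W|^{-1}\phi_\om .$$

\begin{lem}\label{l:ode}
For real $\om$ we have $|W|\approx J(r_\om)^{1/2}/r_\om$ and
\begin{equation}\label{green}
|\cG_\om(r,s)|\les\frac{\<r\>\,r_\om}{J(r\vee r_\om)^{1/2}J(s\vee r_\om)^{1/2}}+\frac{r_>}{J(r_>)}\log^+\frac{r_\om}{r_>}.
\end{equation}
For each $c>0$, the quotient $|h|^{-1/2}(\cG_{\om+h}-\cG_\om)$, $0<|h|\le1$, obeys the same bound times $C_ce^{c(r+s)}$. For $\om>1$, $|e_\om(r)|\les\<r\>J(r\vee r_\om)^{-1/2}$. Finally, for $\om,\om'\in[\ell,2\ell]$ and $\nu\in I$, we have $\pa_\om W/W=O(\eta)$ and
\begin{equation}\label{matrix}
2\pi\int_0^\infty\rho_\nu e_\om e_{\om'}J\,dr=\hat\rho_\nu(\om-\om')+O(\eta),
\end{equation}
where $\hat\rho_\nu(\xi)=\int_\R\rho_\nu(|r|)e^{i\xi r}dr=O(\<\xi\>^{-1})$.
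\end{lem}

\begin{proof}
We regard $\phi,\psi,W$ as holomorphic functions of $\la$ in $|\Im\la|<2$. From $\phi'=-\om^2J^{-1}\int_0^r\phi J$ we get $|\phi-1|\le1/3$ and $|\phi'|\les1/r_\om$ on $[0,r_\om]$. Write $J^{1/2}\psi=e^{i\la r}\mu$, so that
$$\mu(r)=1+\int_r^\infty\frac{e^{2i\la(s-r)}-1}{2i\la}(V(s)-1)\mu(s)\,ds .$$
By \eqref{unif} and Gronwall's inequality, for $r\ge r_\om$,
\begin{equation}\label{jost}
|\mu-1|+r_\om|\mu'|\les r_\om/r,\qquad|\pa_\la\mu|+r_\om|\pa_\la\mu'|\les r_\om\log(1/r_\om).
\end{equation}
Evaluating $W$ at $r_\om$ gives its upper bound. We also have
$$|\phi(r)|\les\<r\>e^{|\Im\la|r}\big(J(r_\om)/J(r\vee r_\om)\big)^{1/2}.$$
For $|\la|\ge1$ this follows by expanding $\phi$ in the two solutions $\psi$ belonging to $\pm\la$. For $|\la|\le1$, $\phi$ and $\phi'$ are bounded on $[0,R]$ and explicit afterwards. For $r\le r_\om$ we use
$$\frac\psi\phi(r)=\frac\psi\phi(r_\om)+W\int_r^{r_\om}\frac{ds}{J\phi^2},\qquad\int_r^{r_\om}\frac{ds}J\le\frac r{J(r)}\log\frac{r_\om}r .$$

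For real $\la$ we have $\la\phi=\Im(\overline W\psi)$, whence $|W|\gtrsim|\la|J(r_\om)^{1/2}$. For $-1\le\om\le1$, the function $y=-\phi'/\phi$ is nonnegative and satisfies $y'=y^2-Hy+\om^2\le(1-y)^2$. So $y\le r/(1+r)$, and
$$|W|\approx\phi(R)\big(1+|\la|-y(R)\big)\gtrsim1.$$
By Cauchy's estimates this persists for small $\la$. We now have the lower bound for $W$ at all real $\om$, and with it the bounds for $\cG_\om$ and $e_\om$. The lower bound also persists on discs of a fixed small radius in the $\la$-plane. Cauchy's estimates on these discs give the difference bound, because $\la$ is H\"older continuous of order $1/2$ in $\om$.

Let $\om\in[\ell,2\ell]$. At $r=1/\ell$ we have $\pa_\om\phi=O(1/\ell)$ and $\pa_\om\phi'=O(1)$. Evaluating $W$ there, \eqref{jost} gives $\pa_\om W/W=O(\eta)$. It also gives
$$J^{1/2}e_\om=\sqrt{2/\pi}\,\sin(\om r-\arg W)+O\big((1+\ell r)^{-1}+\<r\>/\ell\big).$$
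The function $\phi_\nu$ is $O(e^{-r})$ and has boundedly many critical points in each unit interval. So $\rho_\nu$ has bounded variation, and $\int_0^\infty\rho_\nu e^{i\xi r}dr=O(\<\xi\>^{-1})$. Since $\arg W(\om)-\arg W(\om')=O(\eta|\om-\om'|)$, multiplying out the sines yields \eqref{matrix}.
\end{proof}

Let $\sigma=(p-1)/2$, $c_0=\sigma/4p$ and $\varpi=e^{c_0r}$. We use the norms
$$\|G\|_\cN=\int_0^\infty\|G(\cdot,r)\|_{L^2_t}J^{1/2}e^{\sigma r}dr,\qquad\|u\|_\cX=\|F(u)\|_\cN^{1/p}.$$
Thus $\cX$ is a weighted $L^p_rL^{2p}_t$ space, and H\"older's inequality gives
$$\|F(u)-F(v)\|_\cN\les(\|u\|_\cX+\|v\|_\cX)^{p-1}\|u-v\|_\cX .$$
Let $\cR$ be the retarded solution operator of $\pa_t^2-\Delta$, and define
$$\cE z=\int_1^\infty z(\om)e^{-i\om t}e_\om(r)\frac{d\om}\om,\qquad\cT G(\om)=i\iint e^{i\om t}e_\om G .$$
Norms without a subscript are those of $L^2(d\om)$. The real free waves of finite energy are the functions $\Re\cE z$, and their energy is $\|z\|^2$. The free wave left behind by a real source $G$ is $\Re\cE\cT G$.

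\begin{lem}\label{l:str}
For some $\delta\in(0,1/2)$,
$$\|\varpi\cR\varpi G\|_\cX+\|\cT\varpi G\|\les\|G\|_\cN,\qquad\|\varpi\cE z\|_\cX\les\|\om^{-\delta}z\|.$$
Also $\|e^{iht}\cR e^{-iht}-\cR\|_{\cN\to\cX}\les|h|^{1/2}$.
\end{lem}

\begin{proof}
The bound for $\cT$ follows from Plancherel's theorem. Let $\bar p=2p/(p-1)$. By the Hausdorff--Young inequality, a multiplier in $L^{\bar p}_\om$ maps $L^2_t$ to $L^{2p}_t$. By \eqref{sub} we can choose $a$ with $\max(0,N/\bar p-1)<a<1/p$. For $r\le1$,
\begin{equation}\label{first}
J(r)^{\frac1{2p}}\,r_\om J(r\vee r_\om)^{-\frac12}\le r_\om J(r\vee r_\om)^{-1/\bar p}\les r^{-a}\big(r_\om+r_\om^{1+a+(1-N)/\bar p}\big).
\end{equation}
Both powers of $r_\om$ exceed $1/\bar p+\delta$ if $\delta$ is small. For $r\ge1$, the left side is $O(r_\om e^{-(p-1)r/p})$. The second term in \eqref{green}, multiplied by $J(r)^{1/2p}J(s)^{1/2}$, vanishes unless $r_>\le1$, and has $L^{\bar p}_\om$ norm $\les r_>^{1-N/\bar p}\le r^{-a}$. Therefore
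$$J(r)^{\frac1{2p}}J(s)^{\frac12}\|\cG_\om(r,s)\|_{L^{\bar p}_\om}\les(r^{-a}+r)e^{-(p-1)r/p}.$$
The $p$-th power of the right side is integrable against $e^{(\sigma+pc_0)r}dr$. This proves the bound for $\cR$. The difference bound follows in the same way, and \eqref{first} gives the bound for $\cE$.
\end{proof}

\begin{lem}\label{l:inX}
Let $u$ be a compactly supported radial solution of $(\pa_t^2-\Delta)u=F(u)$ on $[0,t_1]$, continuous in the energy space, for a density which equals $J$ near $r=0$. Then $1_{[0,t_1]}u\in\cX$.
\end{lem}

\begin{proof}
Here $\ell$ is fixed. Away from $r=0$, $u$ is bounded. Near a point $(t_0,0)$, Lemma~\ref{l:str} and the contraction principle give a solution $\tilde u\in\cX$ with the same Cauchy data at time $t_0$. The bound for $\cT$ shows that $\tilde u$ has bounded energy. By the radial Sobolev and Hardy inequalities, for some $a>0$,
$$|u|^{p-1}+|\tilde u|^{p-1}\le Cr^{2a-2},\qquad r^{a-1}(u-\tilde u)\in L^2_{\rm loc}.$$
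Since $J/r$ is nondecreasing, \eqref{green} gives $(J(r)J(s))^{1/2}|\cG_\om|\les(rs)^{1/2}(1+|\log r|)$ for $r,s\le1$. By Plancherel's theorem and the Hilbert--Schmidt bound, the norm of $r^{a-1}\cR r^{a-1}$ on $L^2(\{r<r'\},J\,dr\,dt)$ tends to $0$ with $r'$. Hence $u=\tilde u$ on a small domain of dependence, in both time directions.
\end{proof}

We next describe the first passage of the wave. Let $u_{\rm lin}=\Re\cE z_{\rm lin}$ be the free wave with the data in \eqref{resc}. Using a smooth cutoff in time, write
$$1_{t>0}u_{\rm lin}=v_0+\cR G_0,$$
where $v_0,G_0$ are bounded and supported in $\{0\le t\le1,\ r\le2\}$. Then $\cT G_0=z_{\rm lin}$. Fix a nonzero $\chi_1\in C_0^\infty((1,2))$ with $0\le\chi_1\le1/2$, and put $\chi(\om)=\chi_1(\om/\ell)$.

\begin{lem}\label{l:first}
For large $\ell$, the equation $u^0=v_0+\cR(G_0+F(u^0))$ has a solution vanishing for $t<0$, with $\|u^0\|_\cX\to0$ as $\ell\to\infty$. It satisfies
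\begin{equation}\label{L1}
\int_0^\infty\|F(u^0)(\cdot,r)\|_{L^1_t}J^{1/2}e^{\sigma r}dr<\infty .
\end{equation}
The function $z_*=\cT(G_0+F(u^0))$ is continuous on $(1,\infty)$ and nonzero almost everywhere. With $Z_0=\chi z_*$,
\begin{equation}\label{Z0}
\|Z_0\|\approx\|\chi Z_0\|\approx\log\ell,\qquad\sup_{\nu\in I}\|Z_0(\cdot-\nu)-Z_0\|\to0 .
\end{equation}
\end{lem}

\begin{proof}
We have $\|z_{\rm lin}\|\approx\log\ell$. Since $f_\ell=f_0$ on the support of the original data, scaling gives
$$z_{\rm lin}(\om)=\ell^{-N/2}\log\ell\cdot e_\om(0)\,\zeta_0(\om/\ell),$$
where $\zeta_0\not\equiv0$ is entire and independent of $\ell$. By Lemma~\ref{l:ode}, $e_\om(0)\les\ell^{(N-1)/2}$ for $\om\le2\ell$. On $[\ell,2\ell]$ it is comparable to this bound and has logarithmic derivative $O(\eta)$. So $\chi z_{\rm lin}$ satisfies \eqref{Z0}, and $\|\om^{-\delta}z_{\rm lin}\|\les\ell^{-\delta}\log\ell$. The contraction principle now gives $u^0$, with $\|z_*-z_{\rm lin}\|\to0$. This proves \eqref{Z0}.

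Multiply the equation by $e^{iht}-1$. The last assertion of Lemma~\ref{l:str} gives
$$\|(e^{iht}-1)u^0\|_\cX\le C_\ell|h|^{1/2}+C\|u^0\|_\cX^{p-1}\|(e^{iht}-1)u^0\|_\cX .$$
Absorb the last term and take $h=2^{-j}$. On $2^j\le t\le2^{j+1}$, the $\cN$ norm of $F(u^0)$ is then $O_\ell(2^{-jp/2})$. Since $p>1$, the Cauchy--Schwarz inequality yields \eqref{L1}.

It follows that $z_*(\om)/e_\om(0)=i\iint e^{i\om t}\phi_\om(G_0+F(u^0))$ is holomorphic in a one-sided neighborhood of $(1,\infty)$ and continuous up to it. It is not identically zero. By the boundary uniqueness theorem of F.~and M.~Riesz, its real zeros have measure zero.
\end{proof}

\section{Metrics with prescribed echoes}\label{s:echo}

An \emph{echo sequence} is a finite family $y_k\in C_0^\infty((1,\infty))$, $k\ge1$, of complex functions such that
\begin{equation}\label{pd}
1+2\Re\sum_ky_k(\om)e^{ik\theta}\ge\tfrac12\qquad\text{for all }\om,\theta .
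\end{equation}
In particular $|y_k|\le1$. The next result says that any such sequence is produced by an arbitrarily small change of the curvature. The spaces $\cX$ and $\cN$ always refer to the density $J$.

\begin{prp}\label{p:echo}
Fix $\ell$, an echo sequence, $R'>R$ and $T\ge1$. For large $L$ there is a smooth density $J_L$, equal to $J$ on $[0,R']$, such that as $L\to\infty$:
\begin{enumerate}
\item $J_L'/J_L-H$ and each of its derivatives tend to $0$ uniformly;
\item on the time interval $[0,(T+1)L]$, its retarded solution operator satisfies
$$\Big\|\cR_L-\cR-\sum_{k\ge1}\Re\cE\,e^{ikL\om}y_k\,\cT\Big\|_{\cN\to\cX}\to0 .$$
\end{enumerate}
On subintervals of length $L$ we have $\|\cR_L\|_{\cN\to\cX}\le C$ for large $L$, where $C$ is independent of $\ell$ and of the echo sequence.
\end{prp}

\begin{proof}
Constants may depend on $\ell$ and on the $y_k$, except in the last sentence of the proof.

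\emph{Step 1: the Gelfand--Levitan equation.} Let $\Phi$ be the function of $D$ with symbol $2\Re\sum y_ke^{ikL\om}$. It is bounded uniformly in $L$, and $\Phi\ge-1/2$. Let $\Pi_r$ be multiplication by $1_{(0,r)}$, and set
$$\Gamma_r=\Phi-\Phi\Pi_r(1+\Pi_r\Phi\Pi_r)^{-1}\Pi_r\Phi,\qquad K(r,s)=-\Gamma_r(r,s),\qquad q=2\big(J(r)K(r,r)\big)'.$$
The kernels are real and smooth. For each $r$, $K(r,\cdot)$ is the unique solution of
\begin{equation}\label{GL}
K(r,s)+\Phi(r,s)+\int_0^rK(r,x)\Phi(x,s)J(x)\,dx=0,\qquad s\le r .
\end{equation}
Let $K$ also denote the operator $\varphi\mapsto\int_0^rK(r,s)\varphi(s)J\,ds$. Integrating by parts, and using $J(0)=0$,
$$(\Delta K-K\Delta)\varphi=q\varphi+\int_0^r(\Delta_r-\Delta_s)K(r,s)\,\varphi(s)J\,ds .$$
Apply $\Delta_r-\Delta_s$ to \eqref{GL}. Since this operator annihilates $\Phi$, uniqueness gives $(\Delta_r-\Delta_s)K=qK$. Also, by \eqref{GL}, the symmetric kernel of $(1+K)(1+\Phi)(1+K^*)-1$ vanishes for $s<r$. Thus
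$$(-\Delta+q)(1+K)=-(1+K)\Delta,\qquad(1+K)(1+\Phi)(1+K^*)=1,$$
the latter on compactly supported functions. Consequently
\begin{equation}\label{Rq}
\cR^q=(1+K)(1+\Phi)\cR(1+K^*)
\end{equation}
is a retarded right inverse of $\pa_t^2-\Delta+q$.

\emph{Step 2: $q$ and its derivatives tend to zero uniformly.} By Plancherel's theorem, each $x$-derivative of $e^x\Phi(x,\cdot)$ is bounded in $L^2(J\,ds)$. Hence $e^{x+s}\Gamma_r(x,s)$ has bounded derivatives in $x,s$, uniformly in $r$ and $L$. The identity $\pa_r\Gamma_r(x,s)=-\Gamma_r(x,r)J(r)\Gamma_r(r,s)$ then bounds all derivatives of $J(r)K(r,r)$.

If $c$ is small, nonstationary phase shows that $e^{x+s}\Phi(x,s)$ and its derivatives are $O(L^{-\infty})$ on $[0,cL]^2$. The same follows for $e^{r+s}K(r,s)$ and for $q$ when $s\le r\le cL$.

It remains to consider sequences $r_L$ with $r_L/L\to x\in(0,\infty]$. We claim that $J(r_L)K(r_L,r_L)$ has a limit which depends only on $x$. Applied to $r_L+a$, this shows that the translates of $J(r)K(r,r)$ converge to a constant. The derivative bounds then imply that $q$ and its derivatives tend to $0$ at $r_L$, as required.

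To prove the claim, conjugate by $J^{1/2}$, and write $\Pi=\Pi_{r_L}$. For $h\in L^2(\R)$, let $h^L$ be the restriction of $h(\cdot-r_L)$ to the half-line. Let $D_0=\sqrt{1-\pa^2}$ on $\R$. For $y\in C_0^\infty((1,\infty))$ and integers $k$, we have, in $L^2$,
\begin{equation}\label{packets}
\begin{gathered}
y(D)h^L=(y(D_0)h)^L+o(1),\qquad\Pi e^{ikLD}h^L=e^{ikLD}(\Pi^kh)^L+o(1),\\
\<e^{ikLD}h^L,\tilde h^L\>\to0\quad(k\ne0).
\end{gathered}
\end{equation}
The first relation also holds for $h=\delta_0$. Here $\Pi^0$ is multiplication by $1_{(-\infty,0)}$. For $k\ne0$, $\Pi^k$ is the Fourier projection onto $\{\la:0<k\la/\<\la\><2x\}$.

Indeed, by density we may assume that $\hat h$ is smooth and compactly supported away from $0$ and from the boundary of this set. Let $\Psi_\la$ be the regular generalized eigenfunction equal to $e^{i\la s}+c(\la)e^{-i\la s}$ for $s\ge R$. Up to $o(1)$,
$$e^{ikLD}h^L(s)=\frac1{2\pi}\int\hat h(\la)e^{i(kL\<\la\>-\la r_L)}\Psi_\la(s)\,d\la ,$$
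and $y(D)$ acts by inserting $y(\<\la\>)$. The phases are stationary only where $s=|r_L-kL\la/\<\la\>|$. Integration by parts gives \eqref{packets}.

Let $\delta$ be the point mass at $r_L$. Repeated use of \eqref{packets} shows that, for each $j\ge0$, the number $\<\Phi(\Pi\Phi)^j\delta,\delta\>$ has a limit depending only on $x$. We can approximate $(1+\Pi\Phi\Pi)^{-1}$ in norm by polynomials in $\Pi\Phi\Pi$, uniformly in $L$. The claim follows.

\emph{Step 3: the density.} Let $\tilde q$ be $q$ times a fixed cutoff which vanishes on $[0,R']$ and equals $1$ beyond $R'+1$. Solve $\Delta\Theta=\tilde q\Theta$ with $\Theta=1$ on $[0,R']$, and put $J_L=\Theta^2J$. The function $\xi=\Theta'/\Theta$ satisfies $\xi'+2\xi+\xi^2=\tilde q$ and $\xi(R')=0$. So $\Theta>0$, and $\xi\to0$ uniformly with all derivatives. This is (1). Moreover $\cR_L=\Theta^{-1}\cR^{\tilde q}\Theta$, where $\cR^{\tilde q}$ is the retarded operator for the smooth potential $\tilde q$.

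\emph{Step 4: the echoes.} The kernel of $\Phi\cR$ is $1_{t>0}$ times
$$\Re\sum_{k\ge1}\int\frac i\om\big(y_ke^{-i\om(t-kL)}+\bar y_ke^{-i\om(t+kL)}\big)e_\om(r)e_\om(s)\,d\om .$$
For every $j$, these terms are $O(\<t\mp kL\>^{-j}\<r\>^j\<s\>^je^{-r-s})$. Hence $\Phi\cR$ equals the sum in (2) up to $o(1)$, and $\varpi(1+\Phi)\cR\varpi$ is bounded from $\cN$ to $\cX$.

By Step 2, $|K(r,s)|\le\epsilon_L(r)e^{-r-s}$ for $s\le r$, where $\epsilon_L$ is uniformly bounded and tends to $0$ locally uniformly. Since $1-c_0>(1+\sigma)/p$, H\"older's inequality gives
$$\|K\varpi^{-1}u(\cdot,r)\|_{L^{2p}_t}\le C\epsilon_L(r)e^{-c_0r-(1+\sigma)r/p}\|u\|_\cX .$$
So $\varpi^{1/2}K\varpi^{-1}\to0$ in norm on $\cX$. Similarly, by Fubini's theorem and $\sigma>c_0$, $\varpi^{-1}K^*\varpi^{1/2}\to0$ on $\cN$. By \eqref{Rq},
$$\|\varpi^{1/2}(\cR^q-(1+\Phi)\cR)\varpi^{1/2}\|_{\cN\to\cX}\to0.$$
The potential $q-\tilde q$ is $O(L^{-\infty})$ and has fixed compact support. On a time interval of length $O(L)$ it therefore has norm $o(1)$ from $\cX$ to $\cN$, and a Neumann series lets us replace $\cR^q$ by $\cR^{\tilde q}$. As $(\Theta^{\pm1}-1)\varpi^{-1/2}\to0$ uniformly, (2) follows.

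On an interval of length $L$ the terms with $k\ge2$ are $o(1)$, and Lemma~\ref{l:str} bounds $\cR$ and the term with $k=1$ uniformly.
\end{proof}

For small $z\in L^2$, let $u[z]$ be the small solution in $\cX$ of $u=\Re\cE z+\cR F(u)$. Put
$$\cQ(z)=\cT F(u[z]),\qquad\cQ_0(z)=\cT F(\Re\cE z).$$
Then $\cQ(z)=\cQ_0(z)+O(\|z\|^{2p-1})$. The map $\cQ_0$ is locally Lipschitz on $L^2$, even, and homogeneous of degree $p$. It commutes with multiplication by $e^{i\om t_0}$, which is a time translation. As we shall verify in \S\ref{s:blow}, the wave arriving near time $kL$ has the profile $z_k$ given by
\begin{equation}\label{rec}
z_k=y_kz_*+\sum_{0<j<k}y_{k-j}\cQ(z_j).
\end{equation}
The next two sections prove that this recursion can be steered to any low frequency target.

\begin{prp}\label{p:control}
There is $c>0$ such that the following holds for large $\ell$. Let $\zeta$ be continuous and supported in $I$, with $\sup|\zeta|\le c\sqrt{\log\ell}$, and let $\ep'>0$. Then there are an echo sequence and an integer $T$ such that $\|z_k\|<\ep'$ for $0<k<T$, and $\|z_T-\zeta\|<\ep'$.
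\end{prp}

\section{Transfer of energy to low frequencies}\label{s:res}

Let $X(\vartheta)=m^{-1}\sum_{l=1}^me^{i\vartheta_l}$, and let $\E$ be the mean over the $m$-torus. We have $\E X=\E X^2=0$, $\E|X|^2=1/m$ and $\E|X|^4\le2/m^2$. Given a smooth $w_-\ge0$ supported in $I$, put
$$w_+=\|w_-\|_{L^1}\frac\om\ell\chi^2 .$$
For $\gamma\in\R$, we consider the following system for $a(\tau),b(\tau)\in L^2$:
\begin{equation}\label{sys}
\begin{aligned}
\dot b&=i\gamma b+w_-\,\E[\cQ_0(b+Xa)-\cQ_0(b)],&b(0)&=w_-z_*,\\
\dot a&=w_+\,\E[\bar X\cQ_0(b+Xa)],&a(0)&=w_+z_* .
\end{aligned}
\end{equation}
Here $b$ is the low frequency wave, and $a$ is the high frequency wave which feeds it.

\begin{lem}\label{l:res}
There is $c>0$ such that the following holds for large $\ell$. Let $\ep'>0$, and let $\nu$ be an interior point of $I$ with $z_*(\nu)\ne0$. Then $\nu$ has a neighborhood $O\subset I$ with this property. For every nonzero $w_-\ge0$ in $C_0^\infty(O)$ there are $m$, $\gamma$, $\tau_1>0$ and $B_1\in\mathbb C$ such that \eqref{sys} has a global solution, and
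$$|b(\tau_1)-B_1w_-|\le\ep'w_-,\qquad|B_1|\ge c\sqrt{\log\ell}.$$
\end{lem}

\begin{proof}
In Steps 1 and 2, $\ell$ and $\nu$ are fixed and constants may depend on them.

\emph{Step 1: reduction to one low frequency.} Write $b=w_-\mathfrak b$ and $a=\|w_-\|_{L^1}\frac\om\ell\chi Z$. Rescale $\tau$ and $\gamma$ to absorb the factor $\|w_-\|_{L^1}^p$. Let $d\varsigma=w_-d\om/\|w_-\|_{L^1}$, and set
$$v=\Re\int\mathfrak b\,e^{-i\om t}e_\om\frac{d\varsigma}\om,\quad U=\cE\Big(\frac\om\ell\chi Z\Big),\quad\xi=\Re(XU),\quad G=F(v+\xi)-F(v).$$
It suffices to solve
\begin{equation}\label{sys2}
\dot{\mathfrak b}=i\gamma\mathfrak b+\cT\E G\ \text{ on }I,\qquad\dot Z=\chi\,\E[\bar X\cT G],\qquad\mathfrak b(0)=z_*,\quad Z(0)=Z_0 .
\end{equation}
We work in the algebra $\mathcal W$ of Fourier transforms of $L^1$ functions, restricted to $I$ in the case of $\mathfrak b$. On compact subsets of $(1,\infty)$, $e_\om(r)=O(e^{-r})$ and $\pa_\om e_\om(r)=O(\<r\>e^{-r})$. Hence $\|U(\cdot,r)\|_{L^1_t}\le C\<r\>e^{-r}\|Z\|_{\mathcal W}$, and the local $\mathcal W$ norm of $\cT G$ is bounded by a constant times
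$$\|G\|_1:=\int_0^\infty\|G(\cdot,r)\|_{L^1_t}\<r\>e^rdr .$$
So \eqref{sys2} is locally Lipschitz, and its initial values lie in these spaces by \eqref{L1}.

For real $G$ the definitions give
\begin{equation}\label{pair}
\int\bar z\,\cT G\,d\om=\iint G\,\pa_t\overline{\cE z},\qquad\int\bar z\,\cT G\,\frac{d\om}\om=i\iint G\,\overline{\cE z}.
\end{equation}
Let $\tilde F(u)=|u|^pu/(p+1)$ and $\mathcal H=\iint\E[\tilde F(v+\xi)-\tilde F(v)]$. Since $\E\xi=0$,
\begin{equation}\label{ident}
\iint\E[G\,\pa_t(v+\xi)]=0,\qquad\iint\E[G\,(v+\xi)]=(p+1)\mathcal H .
\end{equation}
The first identities in \eqref{pair} and \eqref{ident} show that $\int|\mathfrak b|^2d\varsigma+\int\frac\om\ell|Z|^2d\om$ is conserved. Thus, uniformly in $\tau,m,\gamma,w_-$,
\begin{equation}\label{apriori}
|v|+|U|+\|U(\cdot,r)\|_{H^1_t}\le Ce^{-r}.
\end{equation}
It follows that $\|G\|_1\le C\|Z\|_{\mathcal W}$. So the solution is global, with bounds on compact time intervals which are independent of $w_-$.

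Fix $m$ and $\gamma$, and let the supports of a sequence of weights shrink to $\nu$. The functions $\int\mathfrak b\,d\varsigma$ are equicontinuous in $\tau$, so a subsequence converges locally uniformly to some $B(\tau)$. The corresponding waves $v$ converge pointwise, with the bound \eqref{apriori}, to
\begin{equation}\label{mono}
v=\nu^{-1}\Re(Be^{-i\nu t})\,e_\nu(r).
\end{equation}
The equation for $Z$ is Lipschitz on bounded subsets of $\mathcal W$, uniformly in such $v$. By Gronwall's inequality and dominated convergence, $Z$ converges in $\mathcal W$ to the solution of that equation with \eqref{mono}. Then $G$ converges in $\|\cdot\|_1$, and $\mathfrak b$ converges uniformly on $I$ to a continuous function whose value at $\nu$ is $B$. The limit satisfies \eqref{apriori}, \eqref{ident} and
\begin{equation}\label{sys3}
\dot B=i\gamma B+\cT\E G(\nu),\qquad\dot Z=\chi\,\E[\bar X\cT G],\qquad B(0)=z_*(\nu),\quad Z(0)=Z_0 .
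\end{equation}
It is therefore enough to find $m,\gamma$ such that every such solution has $|B|^2>c^2\log\ell$ at some time.

\emph{Step 2: large $m$.} Write $B=\sqrt Ae^{i\theta}$, $\gamma=\gamma_1/m$, and let a prime denote $m\,d/d\tau$. We have $\dot{\mathcal H}=\iint\E[G(\dot v+\dot\xi)]$. By \eqref{pair} this is the real part of
$$-i\nu^{-1}\overline{\dot B}(\dot B-i\gamma B)-i\ell^{-1}\|\dot Z\|^2 .$$
So $m\mathcal H+\gamma_1A/2\nu$ is conserved. From \eqref{sys3} we also get
\begin{equation}\label{BB}
\tfrac12A'+iA\theta'=i\gamma_1A+m\iint(v_t+i\nu v)\,\E G .
\end{equation}

Let $\cI=\iint F'(v)|U|^2$, regarded as a function of $A,\theta,Z$. A change of $\theta$ is a time translation of $v$, so $\nu\pa_\theta\cI=\iint F'(v)\pa_t|U|^2$. With $p_0=\min(p,2)$, Taylor's formula and \eqref{apriori} give
$$G=F'(v)\xi+O\big(e^{-(p-1)r}|U||X|^{p_0}\big).$$
Now $m\E|X|^{p_0+1}\to0$, $\E\xi^2=|U|^2/2m$ and $\E[\bar X\xi]=U/2m$. Up to errors which tend to $0$ as $m\to\infty$, uniformly in time, we thus have
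$$m\mathcal H=\tfrac14\cI,\qquad m\iint\E[G\xi]=\tfrac12\cI,\qquad m\iint\E[G\xi_t]=\tfrac\nu4\pa_\theta\cI .$$
Insert these in \eqref{ident} and \eqref{BB}. With errors of the same kind, we find $A'=-\frac\nu2\pa_\theta\cI$ and $A\theta'=\gamma_1A+\frac{\nu(p-1)}4\cI$, and hence
\begin{equation}\label{virial}
\begin{aligned}
(A\sin\theta)'&=\tfrac\nu2\big(\tfrac{p-1}2\cI\cos\theta-\pa_\theta\cI\sin\theta\big)+\gamma_1A\cos\theta+o(1),\\
Z'&=\tfrac12\chi\,\cT(F'(v)U)+o(1)\quad\text{in }L^2 .
\end{aligned}
\end{equation}

The purpose of $\gamma_1$ is to keep $A$ away from zero. Take $\gamma_1\ne0$ with $\gamma_1\cI(0)\ge0$. We have $|\cI|\le CA^{(p-1)/2}$. For $m$ large depending on $\gamma_1$, the conservation law therefore implies
$$|\gamma_1|A(0)\le CA^{(p-1)/2}\qquad\text{whenever }A\le A(0)/2 .$$
So $A$ has a positive lower bound independent of $m$ and of time. Also $|\gamma_1|A^{1-(p-1)/2}\le CA/A(0)$ whenever $A\le A(0)/2$. As $A$ is bounded above, $\sup_\tau|\gamma_1|A^{1-(p-1)/2}$ is as small as we wish if $\gamma_1$ is small and then $m$ is large.

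By \eqref{mono}, $F'(v)=c_\nu A^{(p-1)/2}\rho_\nu(r)P(\theta-\nu t)$ with $c_\nu>0$. Write $P=\sum P_je^{ij\theta}$, so that $|P_j|\le C\<j\>^{-p}$. Let $\mathsf c(\om,\om')$ be the left side of \eqref{matrix}, and define the self-adjoint operators
$$\cL_\theta Z(\om)=\sum_jP_je^{ij\theta}\chi(\om)\,\mathsf c(\om,\om-j\nu)\,(\chi Z)(\om-j\nu).$$
Performing the integrations in $t$ gives
$$\cI=c_\nu A^{\frac{p-1}2}\ell^{-2}\<\cL_\theta Z,Z\>,\qquad\chi\cT(F'(v)U)=ic_\nu A^{\frac{p-1}2}\ell^{-1}\cL_\theta Z .$$
Introduce a new time $s\in[0,\infty)$ by $s'=c_\nu A^{(p-1)/2}/2\ell$. We can choose $\gamma_1$, and then $m$, so that \eqref{virial} becomes
\begin{equation}\label{final}
\frac{dZ}{ds}=i\cL_\theta Z,\qquad\frac d{ds}(A\sin\theta)=\frac\nu\ell\Big\<\big(\tfrac{p-1}2\cos\theta\,\cL_\theta-\sin\theta\,\pa_\theta\cL_\theta\big)Z,Z\Big\>,
\end{equation}
up to errors of size at most $\ell^{-2}$.

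\emph{Step 3: large $\ell$.} Constants are now independent of $\ell$ and $\nu$. Let $SZ=Z(\cdot-\nu)$. The Fourier coefficients of $h_\nu$ are $h_j=P_j\hat\rho_\nu(j\nu)=O(\<j\>^{-p-1})$. Only $|j|\le\ell$ contribute to $\cL_\theta$, and $\eta\sum_{1\le j\le\ell}j^{1-p}\to0$. So \eqref{matrix} gives, in operator norm,
\begin{equation}\label{Lapprox}
\cL_\theta=\sum_jh_je^{ij\theta}\chi S^j\chi+O(\eta),\qquad\pa_\theta\cL_\theta=\sum_jijh_je^{ij\theta}\chi S^j\chi+o(1).
\end{equation}
Since $[\chi,S^j]=O(|j|/\ell)$, both $[S,\cL_\theta]$ and $[\chi,\cL_\theta]$ are $O(\eta)$.

Let $c_1$ be a small constant. By \eqref{Z0}, \eqref{final} and these commutator bounds, for $0\le s\le c_1/\eta$ we have
$$\|Z\|\approx\|\chi Z\|\approx\log\ell,\qquad\|(S-1)\chi Z\|\le(Cc_1+o(1))\log\ell .$$
As $\sum|jh_j|$ converges uniformly, \eqref{Lapprox} shows that $\<\cL_\theta Z,Z\>$ and $\<\pa_\theta\cL_\theta Z,Z\>$ differ from $h_\nu(\theta)\|\chi Z\|^2$ and $h_\nu'(\theta)\|\chi Z\|^2$ by an arbitrarily small multiple of $(\log\ell)^2$, provided that $c_1$ is small and $\ell$ is large. Now \eqref{hpos} yields
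$$\frac d{ds}(A\sin\theta)\gtrsim\frac{(\log\ell)^2}\ell,\qquad0\le s\le\frac{c_1\ell}{\log\ell}.$$
Hence $\sup A\gtrsim\log\ell$, which completes the proof.
\end{proof}

\section{Averaging: proof of Proposition~\ref{p:control}}\label{s:av}

\subsection{The echo sequence}
The zeros of $z_*$ form a closed null set. So we can cover $I$, up to a set of small measure, by finitely many short disjoint intervals $I_\iota$, each contained in a neighborhood given by Lemma~\ref{l:res}. On each take $0\le w_-^\iota\le1$ in $C_0^\infty(I_\iota)$, equal to $1$ on most of $I_\iota$, and apply the lemma.

By homogeneity, multiplying $w_\pm$ by a positive constant multiplies the solution of \eqref{sys} by that constant, after a change of $\gamma$ and of the time scale. We use such factors, at most $1$, to adjust the moduli, and numbers $t_\iota\in[0,2\pi]$ to adjust the phases. This gives solutions $(a_\iota,b_\iota)$ and times $\tau_\iota>0$ with
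\begin{equation}\label{target}
\Big\|\zeta+\frac12\sum_\iota e^{i\om t_\iota}b_\iota(\tau_\iota)\Big\|<\ep',\qquad\sum_\iota(w_-^\iota+w_+^\iota)\le1 .
\end{equation}
All of these objects are now fixed, and constants may depend on them.

Let $\mu\to0$, with $1/2\mu$ an integer. For each $\iota$ choose $1/2\mu$ odd primes $\pp$, all distinct, such that $\frac12\mu^p\pp\to\tau_\iota$ uniformly. This is possible by the prime number theorem, since $p>1$. Let $T$ be the product of all the chosen primes.

Suppose that $\pp$ belongs to $\iota$, and drop $\iota$ from the notation for $m,\gamma,w_\pm,a,b$. Fix $\vartheta\in\R^m$ such that $\vartheta_1,\dots,\vartheta_m,\pi$ are rationally independent. For $j\in\mathbb Z$ put $\tau(j)=\frac12\mu^pj$ and
$$Y^\pp_j=(-1)^je^{i\gamma\tau(j)}w_-+1_{j\text{ even}}\,X(j\vartheta)\,w_+ .$$
Set $Y^\pp_j=0$ for $j\notin\mathbb Z$, and define
$$y_k=\mu\sum_\pp e^{i\om t_\iota k/T}\,Y^\pp_{k\pp/T}.$$
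For each $\om$ this is a nonnegative combination of characters of $\mathbb Z$. By \eqref{target} its value at $k=0$ is at most $1/2$. Positivity of the Fej\'er kernel shows that $(1-k/T')_+\,y_k$, $k\ge1$, is an echo sequence for every integer $T'$. By continuity of the finite recursion \eqref{rec} as $T'\to\infty$, it suffices to prove the conclusions of the proposition for $y_k$ itself.

\subsection{Different trains hardly interact}
For $0<k<T$, let $d(k)\ge1$ be the number of primes in the reduced denominator of $k/T$. Then $|y_k|\le\mu$, and $y_k=0$ unless $d(k)=1$. Let $C_1=1+\max_\iota\sup_{\tau\le\tau_\iota+1}(\|a_\iota\|+\|b_\iota\|)$. We prove by induction on $k$ that, for small $\mu$,
\begin{equation}\label{gen}
\|z_k\|\le C_1\mu^{d(k)},\qquad0<k<T .
\end{equation}

An index $j$ contributes to \eqref{rec} only if $k-j$ is a multiple of some $T/\pp$. In that case the denominators of $j/T$ and $k/T$ agree except possibly at $\pp$. Let $d=d(k)$. If $\pp$ is one of the $d$ primes in the denominator of $k/T$, at most one such $j$ has $d(j)=d-1$, and the other $O(\mu^{-p})$ have $d(j)=d$. Each of the remaining $O(1/\mu)$ primes gives $O(\mu^{-p})$ indices with $d(j)=d+1$. So for $d\ge2$ the induction hypothesis gives
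$$\|z_k\|\le C\mu\big(d\mu^{(d-1)p}+d\mu^{-p}\mu^{dp}+\mu^{-p-1}\mu^{(d+1)p}\big)\le Cd\,\mu^{(p-1)(d-1)}\mu^d .$$
This implies \eqref{gen} for small $\mu$, uniformly in $d\ge2$.

\subsection{A single train}
Now let $k=jT/\pp$ with $0<j<\pp$, and write $z_k=\mu e^{i\om t_\iota j/\pp}x_j$. By the count above, the other primes contribute $O(\mu^p)$ to $z_k$. Replacing $\cQ$ by $\cQ_0$ causes an error of the same size. Hence
\begin{equation}\label{train}
x_j=Y^\pp_jz_*+\mu^p\sum_{0<l<j}Y^\pp_{j-l}\cQ_0(x_l)+O(\mu^{p-1}).
\end{equation}
We claim that
$$\bar x_j=(-1)^jb(\tau(j))+1_{j\text{ even}}\,X(j\vartheta)\,a(\tau(j))$$
satisfies \eqref{train} up to $o(1)$, uniformly for $j\le\pp$.

To see this, split the sum into long blocks on which $\tau(l)$ varies little. On each block use the uniform equidistribution of the rotation by $2\vartheta$, separately for even and odd $l$. Since $\cQ_0$ is even, the terms containing $w_-$ sum to
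$$(-1)^jw_-\int_0^{\tau(j)}e^{i\gamma(\tau(j)-\tau)}\,\E[\cQ_0(b+Xa)-\cQ_0(b)]\,d\tau+o(1).$$
For even $j$, the terms containing $w_+$ involve only even $l$. By symmetry in the $m$ angles, the mean over $\vartheta'$ of $X(j\vartheta-\vartheta')\cQ_0(b+X(\vartheta')a)$ is $X(j\vartheta)\E[\bar X\cQ_0(b+Xa)]$. So these terms sum to
$$X(j\vartheta)\,w_+\int_0^{\tau(j)}\E[\bar X\cQ_0(b+Xa)]\,d\tau+o(1).$$
For odd $j$ they involve only odd $l$, and they sum to $o(1)$ because $\E X=0$. The claim now follows from \eqref{sys}.

The discrete Gronwall inequality gives $x_j=\bar x_j+o(1)$, since $\mu^p\pp$ is bounded. This closes the induction for \eqref{gen}.

Finally, only indices with $d(j)=1$ enter the sum in \eqref{rec} for $k=T$. Thus $z_T=\mu\sum_\pp e^{i\om t_\iota}x_\pp$, where $x_\pp$ is given by \eqref{train} with $j=\pp$. As $\pp$ is odd, $x_\pp=-b_\iota(\tau_\iota)+o(1)$. By \eqref{target}, $\|z_T-\zeta\|<\ep'$ for small $\mu$. Together with \eqref{gen}, this proves Proposition~\ref{p:control}.\qed

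\section{Blow-up: proof of Proposition~\ref{step}}\label{s:blow}

\subsection{The target}
We first find a low frequency wave which forces blow-up. Let $R_1=R+1$ and $\xi_\pm=-t\mp(r-R_1)$. For large $\La$ put
$$\mathcal K=\{\xi_+\ge0,\ \xi_-\ge0\},\qquad\mathcal P=\mathcal K\cap\{\xi_+<\La^{-1/2},\ \xi_-<\La^{1/2}\},\qquad\Omega=\mathcal K\setminus\mathcal P .$$
Both $\mathcal K$ and $\Omega$ contain the causal past of each of their points. The set $\mathcal P$ lies in $r>R$, and it contains the square
$$\mathcal B=\{-2/\La\le t\le-1/\La,\ 0\le r-R_1\le1/\La\}.$$

Let $u_\La=e^{\La t}\phi^*_{i\La}(r)/\phi^*_{i\La}(R_1)$. The logarithmic derivative $y$ of $\phi^*_{i\La}$ satisfies $y'=\La^2-y^2-H_*y$, so $0\le y\le\sqrt{\La^2+1}-1$. Therefore $u_\La\ge e^{-2}$ on $\mathcal B$, and $u_\La\les e^{-\La\xi_+/2}e^{-(1-1/\La)r}$ on $\mathcal K$. On $\Omega$, either $\xi_+\ge\La^{-1/2}$ or $r\ge\La^{1/2}/2$. Let $\cX_*$ denote $\cX$ for the density $J_*$. It follows that, for some $c_2>0$,
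\begin{equation}\label{uLa}
\|1_\Omega u_\La\|_{\cX_*}\les e^{-2c_2\sqrt\La}.
\end{equation}

\begin{lem}\label{l:runge}
For large $\La$, the function $1_{\mathcal K}u_\La$ is a limit in $\cX_*$ of functions $1_{\mathcal K}\int\varphi(\om)e^{-i\om t}\phi^*_\om(r)\,d\om$ with $\varphi\in C_0^\infty({\rm int}\,I)$.
\end{lem}

\begin{proof}
The map $\om\mapsto1_{\mathcal K}e^{-i\om t}\phi_\om^*$ is holomorphic with values in $\cX_*$ on the set where $\Im\om>0$ and $\Im(\la-\om)<c_0$. Indeed, $t\le R_1-r$ on $\mathcal K$, so its $L^{2p}_t$ norm is $O(e^{(c_0-1)r})$, locally uniformly in $\om$. One component of this set contains a one-sided neighborhood of $(1,\infty)$ and all large $\om$ in the upper half-plane.

Take a continuous functional which annihilates the given integrals, and let $\Xi(\om)$ be its value on $1_{\mathcal K}e^{-i\om t}\phi_\om^*$. For small $z$ with $\Im z\ge0$, integration by parts gives
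$$\Big|\int\varphi(\om)e^{-i(\om+z)t}\phi^*_{\om+z}\,d\om\Big|\le C\<t\>^{-1}\<r\>e^{(c_0-1)r}\quad\text{on }\mathcal K .$$
So the holomorphic function $\int\varphi(\om)\Xi(\om+z)\,d\om$ extends continuously to small real $z$, where it vanishes. It is therefore zero. As $\varphi$ is arbitrary, $\Xi=0$ on the component above, and in particular $\Xi(i\La)=0$. The Hahn--Banach theorem completes the proof.
\end{proof}

\subsection{Choice of the parameters}
Fix $\delta_0\in(0,1)$ so small that, on a time interval of length $L$, the map $u\mapsto\cR_LF(u)$ has Lipschitz constant at most $1/2$ on the ball of radius $3\delta_0$ in $\cX$, and likewise for $\cR$ on the whole line. By Lemma~\ref{l:str} and Proposition~\ref{p:echo}, $\delta_0$ is independent of $\ell$ and of the echo sequence. We make the remaining choices in the following order.

First take $\La$ large. By \eqref{uLa} and Lemma~\ref{l:runge}, there is $\varphi$ such that the real part of the corresponding integral is within $\delta_0/4$ of $e^{c_2\sqrt\La}u_\La$ on $\mathcal K$, and has norm less than $\delta_0/2$ on $\Omega$.

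Next let $\zeta(\om)=\om\varphi(\om)/e_\om(0)$, so that $\cE\zeta=\int\varphi e^{-i\om t}\phi_\om\,d\om$. By Lemma~\ref{l:ode}, $\zeta$ is bounded independently of $\ell$. Take $\ell$ so large that Proposition~\ref{p:control} applies to $\zeta$, that $\|u^0\|_\cX<\delta_0/4$, and that $\ep<1/j$. In view of \eqref{conv}, after increasing $\ell$ we obtain an echo sequence and an integer $T$ for which $u^k:=u[z_k]$ has norm less than $\delta_0/4$ when $0<k<T$, and
\begin{equation}\label{last}
\|1_\Omega\Re\cE z_T\|_\cX<\tfrac34\delta_0,\qquad\|1_{\mathcal B}(\Re\cE z_T-e^{c_2\sqrt\La}u_\La)\|_\cX<1 .
\end{equation}

Finally, choose $R'$ so that $r<R'-1$ on $\mathcal P$, and let $J_L$ be given by Proposition~\ref{p:echo}. We show that for large $L$ the solution $u$ of \eqref{resc}, with density $J_L$, does not exist on $[0,(T+1)L]$.

\subsection{The contradiction}
Suppose that it does exist along a sequence $L\to\infty$, and extend it by zero to $t<0$. By Lemma~\ref{l:inX} it belongs to $\cX$ on this interval. Since $J_L=J$ on $[0,R']$,
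$$u=v_0+\cR_L(G_0+F(u)).$$
Let $\Sigma_k=\{|t-kL|\le L/2\}$. We claim that
\begin{equation}\label{slab}
\|1_{\Sigma_k}u-u^k(\cdot-kL)\|_\cX\to0,\qquad0\le k<T .
\end{equation}

Suppose that $1\le k\le T$ and that \eqref{slab} holds for all smaller indices. By Proposition~\ref{p:echo}(2) and \eqref{rec}, the contribution of $G_0$ and of the earlier slabs to $u$ on $\Sigma_k$ is
\begin{equation}\label{incoming}
\Re\cE z_k(\cdot-kL)+o(1).
\end{equation}
Indeed, every other term is, up to $o(1)$, a fixed element of $\cX$ translated to the center of a different slab. For $k=0$ the corresponding contribution is $1_{t>0}u_{\rm lin}+o(1)$.

If $k<T$, this contribution has norm less than $\delta_0$. By continuity of the norm in the final time, $\|1_{\Sigma_k}u\|_\cX\le2\delta_0$. By Proposition~\ref{p:echo}(2) again, $u^k(\cdot-kL)$ solves the same equation on $\Sigma_k$ up to $o(1)$. The contraction property gives \eqref{slab}.

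On the last slab, translate time by $TL$, and intersect $\Omega$ with the slab. By \eqref{incoming} and finite speed of propagation, on $\mathcal K$ we have
$$u=\Re\cE z_T+\cR_L(1_\Omega F(u))+\cR_L(1_{\mathcal P}F(u))+o(1).$$
The third term vanishes on $\Omega$. So \eqref{last} and the continuity argument give $\|1_\Omega u\|_\cX\le2\delta_0$, and the second term has norm at most $\delta_0$.

The third term is nonnegative on $\mathcal P$. To see this, note that multiplication by $J^{1/2}$ turns the wave operator there into $\pa_t^2-\pa_r^2+1$. Inside the forward cone, its retarded fundamental solution is half the Bessel function of order zero, evaluated at $\sqrt{t^2-r^2}$. For two causally related points of $\mathcal P$ this argument is at most $1$, so the kernel is positive.

By \eqref{last}, the mean value of $u$ over $\mathcal B$ is therefore at least
\begin{equation}\label{lower}
e^{c_2\sqrt\La-2}-C\La^2 .
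\end{equation}
On the other hand, let $\varphi_0$ be a bump function at scale $1/\La$, equal to $1$ on $\mathcal B$, and let $p'=p/(p-1)$. Testing the equation against $\varphi_0^{2p'}$ gives
$$\iint|u|^p\varphi_0^{2p'}\les\La^2\iint|u|\varphi_0^{2p'-2}\les\La^{2-2/p'}\Big(\iint|u|^p\varphi_0^{2p'}\Big)^{1/p}.$$
So the mean value of $|u|$ over $\mathcal B$ is $O(\La^{2/(p-1)})$. The constants here and in \eqref{lower} depend only on $p$ and $J_*$. As $\La$ was chosen large, this is a contradiction.

To finish, fix a large $L$ and undo the scaling: let $\tilde f(r)=C_0\ell^\beta J_L(r/\ell)^{1/(n-1)}$. By Proposition~\ref{p:echo}(1), $\kappa_{\tilde f}-\kappa_{f_\ell}$ is as small as we wish in $C^j$. It is supported where $\kappa_{f_\ell}$ is a positive constant, so \eqref{adm} and \eqref{der} hold. Cut this difference off beyond the region which the solution can reach by time $\ell(T+1)L$. The resulting $\tilde f$ is admissible, and the solution still blows up. This proves Proposition~\ref{step}, and with it Theorems~\ref{thm1} and~\ref{thm2}.\qed

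\medskip
\noindent{\bf Remark.} The metric depends on the chosen countable set of powers, and blow-up is obtained along a sequence of amplitudes. We do not know whether one metric works for all subcritical powers at once. The evenness of $F$ was used in \S\ref{s:av} to cancel the interaction of the low frequency wave with itself, so the proof does not cover $|u|^{p-1}u$.

\end{document}
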